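# An optimal dual Cheeger inequality for chemical hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jost and Mulas proved that the largest normalized Laplacian eigenvalue $\lambda$ of a chemical hypergraph is maximal exactly in the bipartite case. We prove the optimal quantitative form of this theorem. Let $\beta$ be the largest Rayleigh quotient of a partial bipartition. For hyperedges of size at most $r$,
$$\beta\le\lambda\le\inf_{c\ge0}\sum_{i=1}^r\frac{\beta+c}{2i-1+c}.$$
For every $r\ge2$, these inequalities describe exactly the closure of the set of possible pairs $(\beta,\lambda)$. We also obtain the optimal rank-free inequality. As a by-product, we find the optimal forms, for real matrices, of Lev's two converses to the expander mixing lemma.

## 1. Introduction

### Setting

A *chemical hypergraph* $\Gamma=(V,H)$ consists of a finite vertex set $V$ and a set $H$ of hyperedges [1]. A hyperedge is a pair $h=(V_h,W_h)$ of nonempty subsets of $V$, called its inputs and outputs. A vertex in $V_h\cap W_h$ is a *catalyst* of $h$.

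Put $\sigma_h=1_{V_h}-1_{W_h}$ and $|h|=\sum_v|\sigma_h(v)|$. The *rank* of $\Gamma$ is $\max_h|h|$. We call $\Gamma$ *$r$-uniform* if it has no catalysts and $|h|=r$ for all $h$. It is *bipartite* if $V$ splits into two parts so that every hyperedge has its inputs in one part and its outputs in the other.

Let $d(v)>0$ be the number of hyperedges containing $v$. For $f:V\to\mathbb R$, put
$$\delta f(h)=\sum_v\sigma_h(v)f(v),\qquad \|f\|^2=\sum_v d(v)f(v)^2,\qquad R(f)=\frac{\|\delta f\|^2}{\|f\|^2}.$$
Functions on $H$ carry the Euclidean norm. The largest eigenvalue of the Laplacian $\delta^*\delta$ is $\lambda=\max_{f\neq0}R(f)$.

Call a nonzero function *ternary* if its values lie in $\{-1,0,1\}$. Define
$$\beta=\max\{R(x):x\text{ ternary}\}.$$
A ternary $x$ is a bipartition of a subset of $V$. The number $|\delta x(h)|$ is the margin between the incidences of $h$ that agree with this bipartition and those that disagree. Thus $\beta$ is a dual Cheeger constant. Its $\{0,1\}$-valued analogue appears in [11], and ternary Rayleigh quotients are studied in [4, 12].

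Our upper bounds use only that $\sigma_h(v)\in\{-1,0,1\}$ and $d(v)\ge\sum_h|\sigma_h(v)|$. They therefore also hold when catalysts are not counted in the degree, as in [2], and when input or output sets may be empty.

### Previous results

**The extremal case.** Let $\Gamma$ be connected and without catalysts. Let $\rho$ be the largest eigenvalue obtained when $\sigma$ is replaced by $|\sigma|$. The main theorem of Jost and Mulas [1], in the signless language of [3], states that $\lambda\le\rho$, with equality exactly when $\Gamma$ is bipartite. They also show that $\lambda\ge\sum|h|^2/\sum|h|$ for bipartite $\Gamma$. This is an instance of $\lambda\ge\beta$.

Mulas [2] proved that $\eta\le\lambda\le r$, where $r$ is the rank and
$$\eta=\max_{\hat\Gamma}\frac1{|\hat H|}\sum_{v\in\hat V}\frac{d_{\hat\Gamma}(v)^2}{d(v)}.$$
The maximum is over bipartite sub-hypergraphs $\hat\Gamma=(\hat V,\hat H)$. She also showed that $\lambda=r$ exactly when $\Gamma$ is bipartite and uniform.

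**Near the extremal case.** Dual Cheeger inequalities are due to Trevisan [4] and Bauer–Jost [5] for graphs, and to Atay–Liu [6] for signed graphs. For $r$-uniform $\Gamma$,
$$r\|f\|^2-\|\delta f\|^2=\sum_h\sum_{\{u,v\}\subseteq h}\big(\sigma_h(u)f(u)-\sigma_h(v)f(v)\big)^2.$$
So [6] applies to the signed graph obtained by replacing each hyperedge by a clique. It gives
$$\frac{\varphi^2}{2(r-1)}\le r-\lambda\le2\varphi,\qquad \varphi=\min_{x\text{ ternary}}\frac{\sum_h\sum_{\{u,v\}\subseteq h}|\sigma_h(u)x(u)-\sigma_h(v)x(v)|}{\|x\|^2}.\tag{1}$$
This reduction is used for simplicial complexes in [7, 8]. Note that $\varphi\le r-\beta\le2\varphi$.

**Far from the extremal case.** For a nonzero matrix $A$, let $\|A\|$ be the operator norm. Put $\omega=\sqrt{\|A\|_1\|A\|_\infty}$, the geometric mean of the largest absolute column sum and the largest absolute row sum. With maxima over nonzero $\{0,1\}$-vectors, put
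$$\|A\|_\Delta=\max_\xi\frac{\|A\xi\|}{\|\xi\|},\qquad \|A\|_P=\max_{\xi,\zeta}\frac{|\zeta^{\mathsf T}A\xi|}{\|\xi\|\|\zeta\|}.$$
Refining Bilu and Linial [9], Lev [10] proved for complex matrices that
$$\|A\|_\Delta^2\ge\frac{\|A\|^2}{128(\ln(\omega/\|A\|)+2)},\qquad \|A\|_P\ge\frac{\|A\|}{32\sqrt2\,(\ln(\omega/\|A\|)+4)}.\tag{2}$$
He showed that these bounds are sharp up to constant factors.

These results give a bound of quadratic order when $\beta$ is near $r$, and a bound with logarithmic loss when $\beta$ is small. To my knowledge, the exact relation between $\beta$ and $\lambda$ has not been determined before.

### New results

For $b,c\ge0$, put
$$K_r(c)=\sum_{i=1}^r\frac1{2i-1+c},\qquad F_r(b)=\inf_{c\ge0}(b+c)K_r(c),\qquad b_r=\frac{\sum_{i=1}^r(2i-1)^{-1}}{\sum_{i=1}^r(2i-1)^{-2}}.$$

**Theorem 1.** Let $r\ge2$.

(a) Every chemical hypergraph of rank at most $r$ satisfies $\beta\le\lambda\le F_r(\beta)$.

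(b) The closure of the set of pairs $(\beta,\lambda)$ of these hypergraphs is exactly
$$\{(b,\ell):0\le b\le r,\ b\le\ell\le F_r(b)\}.$$

(c) For $b_r\le b\le r$, the point $(b,F_r(b))$ is a limit of pairs of connected $r$-uniform hypergraphs. For $r=2$ these can be taken to be simple graphs.

**Corollary 2.** Every chemical hypergraph of rank at most $r$, where $r\ge2$, satisfies
$$\lambda\le\Big(1+\frac13+\dots+\frac1{2r-1}\Big)\beta,\qquad \frac{3r}{4(r^2-1)}(r-\beta)^2\le r-\lambda\le r-\beta.$$
For each $r$, all constants are optimal, even among connected $r$-uniform hypergraphs.

This strengthens both sides of (1) and removes the uniformity assumption. The constant on the left of (1) is multiplied by $3r/(2r+2)$, which exceeds $1$ for every $r\ge3$. The result applies in particular to the normalized $k$-th up-Laplacian of a simplicial complex, with $r=k+2$.

For graphs, $F_2(b)=4b/3$ when $b\le6/5$, and $F_2(b)=1+\sqrt{1-(2-b)^2}$ when $6/5\le b\le2$. The second piece is the curve that appears in [5].

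The next theorem compares $\lambda$ with the number $\rho$ of Jost and Mulas. Put
$$\Phi(b)=\inf_{c>0}\frac{b+c}{2}\ln\Big(1+\frac2c\Big).$$

**Theorem 3.** (a) Let $\Gamma$ be connected and without catalysts. Let $\psi>0$ be the Perron eigenfunction belonging to $\rho$, and put $\beta_\psi=\max\{R(\psi x):x\text{ ternary}\}$. Then
$$\frac{\beta_\psi}\rho\le\frac\lambda\rho\le\Phi\Big(\frac{\beta_\psi}\rho\Big)\le1-\frac34\Big(1-\frac{\beta_\psi}\rho\Big)^2.$$
Moreover, $\beta_\psi=\rho$ exactly when $\Gamma$ is bipartite. Every point $(b,\Phi(b))$ with $0\le b\le1$ is a limit of pairs $(\beta_\psi/\rho,\lambda/\rho)$.

(b) Let $\Gamma$ have rank at most $r$. Let $\beta^*$ be the maximum of $\|\delta^*\gamma\|^2/\|\gamma\|^2$ over ternary $\gamma:H\to\mathbb R$. Then $\beta^*\le\lambda\le r\,\Phi(\beta^*/r)$.

Part (a) contains the Jost–Mulas theorem as its equality case. The proof in [2] shows that $\eta\le\beta^*$, so part (b) strengthens both of Mulas's bounds.

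We can also discretize vertices and hyperedges at once. Put
$$\kappa=\max\Big\{\frac{\langle\gamma,\delta x\rangle}{\|x\|\|\gamma\|}:x,\gamma\text{ ternary}\Big\}.$$

**Theorem 4.** If $\Gamma$ has rank at most $r$ and $\lambda>0$, then
$$\kappa\le\sqrt\lambda\le\kappa\big(1+\ln(\sqrt r/\kappa)\big).$$
For every $q\in(0,1]$, there are $r$-uniform hypergraphs, with $r\to\infty$, such that $\kappa/\sqrt r\to q$ and $\sqrt{\lambda/r}\to q(1+\ln(1/q))$.

**Corollary 5.** Let $A$ be a nonzero real matrix.

(a) Define $T\ge0$ by $\sinh T/T=\omega/\|A\|$. Then
$$\|A\|_\Delta^2\ge\frac{2T-1+e^{-2T}}{4T^2}\,\|A\|^2,$$
where the factor is $1/2$ at $T=0$.

(b) If $\alpha=\|A\|_P\le\omega/2$, then
$$\|A\|\le2\alpha\Big(1+\ln\frac{\omega}{2\alpha}\Big).$$

Both bounds are attained in the limit, at every value of $T$ and of $\alpha/\omega$ respectively.

Our rounding procedure is the signed threshold rounding of [4]. The gain comes from analysing a whole hyperedge at once, without passing to pairs of vertices. The extremal examples use geometrically varying weights, in the spirit of the examples in [9].

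## 2. The upper bound

For $f\ne0$ and $t\ge0$, put $x_t=\operatorname{sgn}(f)\,1_{\{|f|>t\}}$. Then
$$f=\int_0^\infty x_t\,dt,\qquad \|f\|^2=\int_0^\infty2t\,\|x_t\|^2\,dt.\tag{3}$$
Since $2t$ is increasing, every set $E\subseteq[0,\infty)$ of finite Lebesgue measure $|E|$ satisfies
$$\int_E2t\,dt\ge|E|^2.\tag{4}$$

**Proof of Theorem 1(a).** Clearly $\beta\le\lambda$. Let $\beta_f$ be the largest value of $R(x_t)$ over the nonzero $x_t$. We prove that
$$R(f)\le F_r(\beta_f).\tag{5}$$
This suffices, because $F_r$ is nondecreasing.

Fix $c\ge0$ and a hyperedge $h$. The function $s(t)=\delta x_t(h)$ takes integer values in $[-r,r]$. Put $E_i=\{t:|s(t)|\ge i\}$ for $1\le i\le r$. Then
$$|\delta f(h)|\le\int_0^\infty|s(t)|\,dt=\sum_{i=1}^r|E_i|,\qquad s^2+c|s|=\sum_{i=1}^r(2i-1+c)1_{E_i}.$$
By Cauchy–Schwarz and (4),
$$\delta f(h)^2\le K_r(c)\sum_{i=1}^r(2i-1+c)|E_i|^2\le K_r(c)\int_0^\infty2t\big(s(t)^2+c|s(t)|\big)\,dt.$$

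Now sum over $h$. For every $t$,
$$\sum_h\delta x_t(h)^2\le\beta_f\|x_t\|^2,\qquad \sum_h|\delta x_t(h)|\le\sum_vd(v)|x_t(v)|=\|x_t\|^2.$$
By (3), it follows that $\|\delta f\|^2\le K_r(c)(\beta_f+c)\|f\|^2$. Taking the infimum over $c$ proves (5). ∎

In particular, one of the at most $|V|$ threshold roundings $x$ of a top eigenfunction satisfies $\lambda\le F_r(R(x))$.

## 3. The extremal hypergraphs

One construction gives all our optimality statements.

**Proposition 6.** Let $r\ge2$, and let $a_1,\dots,a_r$ be positive rationals. Put $Q=\sum a_i^2$, $p_i=a_i^2/Q$, and
$$\ell_a=\frac{(\sum a_i)^2}{Q},\qquad b_a=\sum_{i=1}^r(2i-1)p_i,\qquad \kappa_a=\sup_{\theta>0}\ \min_{0\le k\le r}\Big(\frac k\theta+\theta\sum_{i>k}p_i\Big).$$
For every $\varepsilon>0$, there is a connected $r$-uniform chemical hypergraph with all degrees at least $1/\varepsilon$ and
$$\lambda\ge\ell_a-\varepsilon,\qquad\beta\le b_a+\varepsilon,\qquad\kappa\le\kappa_a+2.$$
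For $r=2$ it is a simple graph.

**Proof.** *Step 1: lattice hyperedges.* Choose $n\ge2$ with $(1-1/n)^r\ell_a\ge\ell_a-\varepsilon$. Let $e_1,\dots,e_r$ be the standard basis of $\mathbb Z^r$, and put
$$B=\{1,\dots,n\}^r,\qquad Y=\bigcup_i(B-e_i),\qquad U=\bigcup_i(Y+e_i).$$
Write $a^y=\prod_ia_i^{y_i}$. Choose $M$ so that all the numbers $m_y=Ma^{-2y}$, for $y\in Y$, are integers at least $1/\varepsilon$. Let $N=\max_ym_y$.

Take the vertex set $U\times\mathbb Z_N$. For each $y\in Y$, each $0\le j<m_y$ and each $t\in\mathbb Z_N$, create a *lattice hyperedge* with
$$\text{input }(y+e_1,\,t+j),\qquad\text{outputs }(y+e_2,t),\dots,(y+e_r,t).$$
Its vertex set determines $y$, $t$ and $j$, so these hyperedges are distinct. We say that its vertex over $y+e_i$ occupies *slot* $i$.

Call $(u,t)$ *inner* if $u\in B$, and *outer* otherwise. An inner vertex occupies slot $i$ in exactly $m_{u-e_i}=Ma^{-2u}a_i^2$ hyperedges. So its degree is $MQa^{-2u}$, and a fraction $p_i$ of its incidences are in slot $i$. An outer vertex lies in at most $rN$ lattice hyperedges.

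*Step 2: reservoirs.* A *reservoir* has $w\ge r$ vertices. It has one hyperedge, oriented arbitrarily, for every $r$-subset and every unordered partition of that subset into two nonempty parts. It is regular of degree
$$D=\binom{w-1}{r-1}(2^{r-1}-1).$$
For distinct vertices $u,v$ of a reservoir, $\sum_h\sigma_h(u)\sigma_h(v)=-\binom{w-2}{r-2}$. Indeed, on each $r$-set containing $u$ and $v$, the sum over all sign patterns modulo global sign is zero, and we omit only the constant pattern. Hence on a reservoir
$$\|\delta f\|^2=D\sum f^2-\binom{w-2}{r-2}\Big(\big(\textstyle\sum f\big)^2-\sum f^2\Big)\le\Big(1+\frac{r-1}{w-1}\Big)D\sum f^2.\tag{6}$$

Attach a separate reservoir to each outer vertex, by identifying that vertex with one vertex of the reservoir. We will choose $w$ large, with $n,M,N$ fixed. The resulting hypergraph is $r$-uniform, and it is a simple graph if $r=2$.

*Step 3: the eigenvalue.* Put $f(u,t)=(-1)^{u_1}a^u$ on inner vertices, and $f=0$ elsewhere. Then $\|f\|^2=Nn^rMQ$.

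If $y\in\{1,\dots,n-1\}^r$, each of the $Nm_y$ hyperedges belonging to $y$ has only inner vertices. It satisfies $|\delta f(h)|=a^y\sum a_i$. Thus
$$\|\delta f\|^2\ge N(n-1)^rM\Big(\sum a_i\Big)^2,$$
and so $\lambda\ge(1-1/n)^r\ell_a\ge\ell_a-\varepsilon$.

*Step 4: the bound on $\beta$.* Write $\delta=\delta_1+\delta_2+\delta_3$, where

- $\delta_1$ collects the incidences of inner vertices;
- $\delta_2$ collects the incidences in reservoir hyperedges;
- $\delta_3$ collects the incidences of outer vertices in lattice hyperedges.

By (6) and Cauchy–Schwarz, the operator norms satisfy
$$\|\delta_2\|^2\le1+\frac{r-1}{w-1},\qquad\|\delta_3\|^2\le\frac{r^2N}{D}.\tag{7}$$

Let $x$ be ternary. For a lattice hyperedge $h$, let $I$ be the set of slots occupied by inner vertices at which $x\ne0$. Then
$$\delta_1x(h)^2\le|I|^2\le\sum_{i\in I}(2i-1).$$
Summing over $h$ and using the slot frequencies $p_i$ gives
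$$\|\delta_1x\|^2\le b_a\sum_{v\text{ inner}}d(v)x(v)^2.$$

Since $b_a>1$, we have $\|\delta_2\|^2\le b_a$ for large $w$. The operators $\delta_1$ and $\delta_2$ involve disjoint sets of vertices and disjoint sets of hyperedges. Therefore $\|(\delta_1+\delta_2)x\|^2\le b_a\|x\|^2$. It follows that $\sqrt\beta\le\sqrt{b_a}+\|\delta_3\|$. By (7), $\beta\le b_a+\varepsilon$ for large $w$.

*Step 5: the bound on $\kappa$.* Let $x$ and $\gamma$ be ternary, and let $0\le k\le r$. Count incidences in slots $1,\dots,k$ by hyperedges, and the remaining incidences by vertices. This gives
$$\langle\gamma,\delta_1x\rangle\le k\|\gamma\|^2+\|x\|^2\sum_{i>k}p_i.$$
Taking $\theta=\|x\|/\|\gamma\|$ and the best $k$, we get $\langle\gamma,\delta_1x\rangle\le\kappa_a\|x\|\|\gamma\|$. For large $w$, (7) gives $\|\delta_2\|+\|\delta_3\|\le2$, and also $D\ge1/\varepsilon$. Hence $\kappa\le\kappa_a+2$.

Finally, pass to a connected component with the same $\lambda$. This does not increase $\beta$ or $\kappa$. ∎

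## 4. The exact region and the optimal constants

The function $F_r$ is an infimum of affine functions with slopes in $(0,K_r(0)]$, so it is Lipschitz. Also $F_r(0)=0$, and letting $c\to\infty$ gives $F_r\le r$.

**Proof of Theorem 1(c).** For $c\ge0$, take $a_i=1/(2i-1+c)$. Write $b(c)$ and $\ell(c)$ for $b_a$ and $\ell_a$. Since $\sum(2i-1+c)a_i^2=\sum a_i=K_r(c)$, we have
$$b(c)=\frac{K_r(c)}Q-c,\qquad \ell(c)=\frac{K_r(c)^2}{Q}=(b(c)+c)K_r(c).\tag{8}$$

Let $c$ be rational. By Theorem 1(a), the hypergraphs of Proposition 6 satisfy
$$\ell(c)-\varepsilon\le\lambda\le(\beta+c)K_r(c)\le\ell(c)+\varepsilon K_r(c).$$
Hence $(\beta,\lambda)\to(b(c),\ell(c))$ as $\varepsilon\to0$.

Theorem 1(a) now gives $\ell(c)\le F_r(b(c))$, and (8) gives the reverse inequality. By continuity,
$$F_r(b(c))=\ell(c)\qquad\text{for all real }c\ge0.\tag{9}$$
The function $b(c)$ is continuous, $b(0)=b_r$, and $(b(c),\ell(c))\to(r,r)$ as $c\to\infty$. Since a set of limits is closed, (c) follows. ∎

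**Proof of Theorem 1(b).** Let $\mathcal R$ be the closure of the set of pairs. By (a), it is contained in the stated region.

Fix $0<\tau\le1$, and take a hypergraph from Proposition 6. At each vertex $v$, add $\lceil(1/\tau-1)d(v)\rceil$ hyperedges of the form $(\{v,v'\},\{v,v'\})$, each with its own new vertex $v'$. These hyperedges consist of catalysts, so they contribute nothing to $\delta$. The maximizers defining $\beta$ and $\lambda$ vanish on the new vertices. Each old degree is multiplied by a factor between $1/\tau$ and $(1+\varepsilon)/\tau$.

Letting $\varepsilon\to0$ and taking closures, we obtain
$$(\tau b,\tau F_r(b))\in\mathcal R\qquad(b_r\le b\le r,\ 0\le\tau\le1).$$
The choice $b=r$ shows that $\mathcal R$ contains the diagonal from $(0,0)$ to $(r,r)$. The choice $b=b_r$ shows that it contains $(b,K_r(0)b)$ for $0\le b\le b_r$. Together with (a), this gives
$$F_r(b)=K_r(0)\,b\qquad(0\le b\le b_r).\tag{10}$$
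So $\mathcal R$ contains the whole graph of $F_r$ over $[0,r]$.

Disjoint unions show that $\mathcal R$ is closed under coordinatewise maximum. Given $b\le\ell\le F_r(b)$, choose $b'\in[0,b]$ with $F_r(b')=\ell$. Then $(b,\ell)$ is the coordinatewise maximum of $(b,b)$ and $(b',\ell)$, so it lies in $\mathcal R$. ∎

**Proof of Corollary 2.** The first inequality is the case $c=0$ of Theorem 1(a). It is optimal by Theorem 1(c) at $b=b_r$. The inequality $r-\lambda\le r-\beta$ is immediate. Its constant is optimal because the reservoirs satisfy $1\le\beta\le\lambda\le1+(r-1)/(w-1)$.

For the quadratic inequality, put $z_i=r+1-2i$, $Z=\operatorname{diag}(z_i)$ and $\nu=(r^2-1)/3$. Then $\sum z_i=0$ and $\sum z_i^2=r\nu$.

We use the three-term recurrence of the discrete Chebyshev polynomials [15, §1.5]. It says that $\mathbb R^r$ has an orthonormal basis $P_0,\dots,P_{r-1}$, with $P_0$ constant, such that
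$$ZP_k=g_{k+1}P_{k+1}+g_kP_{k-1},\qquad g_k^2=\frac{k^2(r^2-k^2)}{4k^2-1}.$$
Here $g_0=g_r=0$, and $g_k^2\le\nu$ for all $k$. For a unit vector $a=\sum\xi_kP_k$, Cauchy–Schwarz gives
$$\Big(\sum z_ia_i^2\Big)^2=\Big(2\sum_{k=1}^{r-1}g_k\xi_{k-1}\xi_k\Big)^2\le4\nu(1-\xi_0^2)=\frac{4\nu}r\Big(r-\big(\textstyle\sum a_i\big)^2\Big).$$

Apply this with $a_i$ proportional to $1/(2i-1+c)$. It reads $(r-b(c))^2\le(4\nu/r)(r-\ell(c))$. By (9),
$$F_r(b)\le G(b):=r-\frac{r}{4\nu}(r-b)^2\tag{11}$$
on $[b_r,r]$. On $[0,b_r]$, the function $F_r$ is linear by (10), and $G$ is concave. Also $G(0)\ge0$, because $4\nu\ge r^2$ for $r\ge2$. So (11) holds on all of $[0,r]$. Since $r/(4\nu)=3r/(4(r^2-1))$, the quadratic inequality follows.

For its optimality, let $u=c+r\to\infty$. Then $a_i$ is proportional to $(1-z_i/u)^{-1}=1+z_i/u+O(u^{-2})$. Writing $\bar a$ for the mean of the $a_i$, we get
$$r-b(c)=\frac{\sum z_ia_i^2}{\sum a_i^2}\sim\frac{2\nu}u,\qquad r-\ell(c)=\frac{r\sum(a_i-\bar a)^2}{\sum a_i^2}\sim\frac{r\nu}{u^2}.$$
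Thus $(r-\ell(c))/(r-b(c))^2\to r/(4\nu)$. Theorem 1(c) completes the proof. ∎

**Remark (the second eigenvalue).** Consider a connected $r$-uniform hypergraph with all incidence signs $+1$, and let $\lambda'$ be its second largest eigenvalue. Write $\operatorname{vol}S=\sum_{v\in S}d(v)$, and put
$$\phi=\min\Big\{\frac{\sum_h|h\cap S|\,|h\setminus S|}{\operatorname{vol}S}:0<\operatorname{vol}S\le\tfrac12\operatorname{vol}V\Big\}.$$
Mulas [13] proved that $r-\lambda'\ge\phi^2/(2(r-1))$; see also [14]. Our argument improves this to
$$r-\lambda'\ge r-F_r(r-\phi)\ge\frac{3r}{4(r^2-1)}\,\phi^2.$$

Indeed, take an eigenfunction $f$ for $\lambda'$. It is orthogonal to the constants, so it changes sign, and we may assume that $\{f>0\}$ has at most half the volume. The Laplacian has nonnegative entries, so $R(f_+)\ge\lambda'$, where $f_+=\max(f,0)$. Every nonempty set $S=\{f_+>t\}$ with $t\ge0$ satisfies $R(1_S)\le r-\phi$. Now apply (5) and (11).

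## 5. The rank-free inequality

Let $A$ be a real matrix with column weights $d_j>0$. Define $\lambda$, $\beta$ and $\kappa$ as before, with $A$ in place of $\delta$ and $\|f\|^2=\sum d_jf_j^2$.

**Lemma 7.** Put $L_i=\sum_j|A_{ij}|$. Suppose that $\rho>0$ and that $\sum_iL_i|A_{ij}|\le\rho\, d_j$ for all $j$. Then $\lambda\le\rho\,\Phi(\beta/\rho)$.

**Proof.** Fix $f$ and $c>0$, and put $k(c)=\frac12\ln(1+2/c)$. Consider a nonzero row $i$. Put $s(t)=(Ax_t)_i$ and $E_u=\{t:|s(t)|>u\}$. Since $|s|\le L_i$, we have
$$|(Af)_i|\le\int_0^{L_i}|E_u|\,du,\qquad \int_0^{L_i}\frac{du}{2u+cL_i}=k(c).$$
By Cauchy–Schwarz, (4) and Fubini's theorem,
$$(Af)_i^2\le k(c)\int_0^{L_i}(2u+cL_i)|E_u|^2\,du\le k(c)\int_0^\infty2t\big(s(t)^2+cL_i|s(t)|\big)\,dt.$$
The hypothesis gives $\sum_iL_i|(Ax_t)_i|\le\rho\|x_t\|^2$. Summing over $i$ and using (3), we get $\lambda\le k(c)(\beta+c\rho)$. Take the infimum over $c$. ∎

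**Lemma 8.** For $T>0$, put
$$\mathsf b(T)=\frac{2T-1+e^{-2T}}{2\sinh^2T},\qquad \mathsf l(T)=\frac{T^2}{\sinh^2T}.$$
Then $\Phi(\mathsf b(T))=\mathsf l(T)$. On $[0,1]$, the function $\Phi$ is strictly increasing and satisfies $\Phi(b)\le1-\frac34(1-b)^2$. Each point of its graph over $[0,1]$ is a limit of pairs $(\beta/r,\lambda/r)$ of connected $r$-uniform hypergraphs.

**Proof.** Let $c=e^{-T}/\sinh T$, so that $k(c)=T$. The function $a(u)=1/(2u+c)$ on $[0,1]$ satisfies
$$\int a=T,\qquad\int a^2=\frac1{c(c+2)}=\sinh^2T,\qquad\frac{\int2u\,a^2}{\int a^2}=\frac T{\sinh^2T}-c=\mathsf b(T).$$
For each $c'>0$, Cauchy–Schwarz gives $(\int a)^2\le k(c')\int(2u+c')a^2$, with equality at $c'=c$. Dividing by $\int a^2$ gives $\Phi(\mathsf b(T))=\mathsf l(T)$.

The curve $(\mathsf b(T),\mathsf l(T))$ runs continuously from $(1,1)$ to $(0,0)$. Also $\Phi$ is nondecreasing, $\Phi(0)=0$ and $\Phi\le1$. So this curve, with its endpoints, is the graph of $\Phi$ over $[0,1]$.

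Now use (8) with the parameter $rc$, and let $r\to\infty$. Riemann sums give $K_r(rc)\to T$ and $rQ\to\sinh^2T$. Hence
$$\big(b(rc)/r,\ \ell(rc)/r\big)\to(\mathsf b(T),\mathsf l(T)).$$
The proof of Theorem 1(c) then gives the statement about limits, and (11) gives the quadratic bound.

Finally, $\Phi$ is concave and nondecreasing, with $\Phi(b)<1=\Phi(1)$ for $b<1$. Hence it is strictly increasing on $[0,1]$. ∎

**Proof of Theorem 3.** (a) The Perron eigenfunction satisfies
$$\sum_{h\ni v}\sum_{u\in h}\psi(u)=\rho\,d(v)\psi(v).$$
So Lemma 7 applies to $A_{hv}=\sigma_h(v)\psi(v)$ with weights $d(v)\psi(v)^2$. Together with Lemma 8, this proves the inequalities.

Let $R^+$ be the Rayleigh quotient for $|\sigma|$. For ternary $x$, we have $R(\psi x)\le R^+(\psi|x|)\le\rho$. By Perron–Frobenius, the second inequality is an equality exactly when $|x|\equiv1$. The first is then an equality exactly when $\sigma_h(v)x(v)$ is constant on each $h$. Such an $x$ exists exactly when $\Gamma$ is bipartite.

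For $r$-uniform hypergraphs, $\psi$ is constant and $\rho=r$. So the statement about limits follows from Lemma 8.

(b) Apply Lemma 7 to $A_{vh}=\sigma_h(v)/\sqrt{d(v)}$ with unit weights. Here $\|A\gamma\|=\|\delta^*\gamma\|$ and $L_v\le\sqrt{d(v)}$. Hence $\sum_vL_v|A_{vh}|\le|h|\le r$, as required. ∎

## 6. Discretizing both sides

**Proof of Theorem 4.** The bound $\kappa\le\sqrt\lambda$ is clear. We prove the upper bound for any nonzero real matrix with $\sum_i|A_{ij}|\le d_j$ and $\sum_j|A_{ij}|\le r$. Here $r$ need not be an integer. For ternary $x$ and $\gamma$,
$$\langle\gamma,Ax\rangle\le\min\big\{\|x\|^2,\ r\|\gamma\|^2,\ \kappa\|x\|\|\gamma\|\big\}.\tag{12}$$
The first two bounds imply that $\kappa\le\sqrt r$.

Choose unit vectors $f$ and $g$ with $\langle g,Af\rangle=\sqrt\lambda$. Let $x_s$ and $\gamma_t$ be their threshold roundings. Then
$$\sqrt\lambda=\int_0^\infty\!\!\int_0^\infty\langle\gamma_t,Ax_s\rangle\,ds\,dt,\qquad\int_0^\infty s\|x_s\|^2ds=\int_0^\infty t\|\gamma_t\|^2dt=\frac12.$$

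On the region $t/s\le\kappa$, the first bound in (12) contributes at most $\kappa/2$. On the region $t/s\ge r/\kappa$, the second bound contributes at most $\kappa/2$. On the remaining region, use
$$\kappa\|x_s\|\|\gamma_t\|\le\frac\kappa2\Big(\frac st\|x_s\|^2+\frac ts\|\gamma_t\|^2\Big).$$
The right side integrates over that region to $\frac\kappa2\ln(r/\kappa^2)$. Adding the three contributions proves the upper bound.

For optimality, it suffices by density to treat rational $q\in(0,1)$. Define
$$a(u)=\begin{cases}1/q,&0\le u\le q^2/2,\\ q/(2u),&q^2/2\le u\le1/2,\\ q,&1/2\le u\le1.\end{cases}$$
Direct integration gives
$$\int_0^1a^2=1,\qquad\int_0^1a=q\Big(1+\ln\frac1q\Big),\qquad\int_u^1a^2=\frac{q^2}{4u}\quad\text{for }\frac{q^2}2\le u\le\frac12.$$

Apply Proposition 6 with $a_i=a(i/r)$ and $\varepsilon=1$. Then $\sqrt{\ell_a/r}\to q(1+\ln(1/q))$ as $r\to\infty$. Rescaling $\theta$ gives
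$$\frac{\kappa_a}{\sqrt r}=\sup_{\theta>0}\min_{0\le k\le r}\Big(\frac{k}{r\theta}+\theta\sum_{i>k}p_i\Big).$$
For $\theta\le q$, take $k=0$. For $\theta\ge1/q$, take $k=r$. In both cases the value is at most $q$. For $q\le\theta\le1/q$, take $k=\lceil rq\theta/2\rceil$. The value is then $q/2+q/2+o(1)$, uniformly in $\theta$.

Thus $\limsup\kappa/\sqrt r\le q$ and $\liminf\sqrt{\lambda/r}\ge q(1+\ln(1/q))$. The function $q(1+\ln(1/q))$ is strictly increasing on $(0,1]$. The upper bound therefore forces both sequences to converge to the stated values. ∎

**Proof of Corollary 5.** By homogeneity, assume that $\|A\|_1=1$. Use unit weights, and put $r=\|A\|_\infty=\omega^2$. Then $\lambda=\|A\|^2$. A ternary vector $x=x_+-x_-$ satisfies $\|x_+\|+\|x_-\|\le\sqrt2\,\|x\|$. Hence
$$\beta\le2\|A\|_\Delta^2,\qquad\kappa\le2\|A\|_P.$$

Part (b) now follows from the matrix inequality proved for Theorem 4, whose right side increases with $\kappa$ on $(0,\sqrt r]$.

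For (a), Lemma 7 with $\rho=r$ gives $\mathsf l(T)=\lambda/r\le\Phi(\beta/r)$. By Lemma 8, $\beta/r\ge\mathsf b(T)$, where we set $\mathsf b(0)=\mathsf l(0)=1$. So $\beta/\lambda\ge\mathsf b(T)/\mathsf l(T)$, which proves (a).

For optimality, let $\Gamma$ be $r$-uniform. Form a matrix $A$ with rows indexed by $H$. For each vertex $v$, give it $d(v)$ identical columns with entries $\sigma_h(v)/d(v)$. Then $\|A\|_1=1$ and $\|A\|_\infty=r$.

We have $Az=\delta f$, where $f(v)$ is the mean of $z$ over the columns of $v$. Also $\|f\|\le\|z\|$, with equality when $z$ is constant on each block of columns. Hence $\|A\|^2=\lambda(\Gamma)$.

If $z$ is ternary, then $|f|\le1$ and $f=\int_0^1x_t\,dt$. Moreover,
$$\Big(\int_0^1\|x_t\|\,dt\Big)^2\le\int_0^1\|x_t\|^2dt=\sum_vd(v)|f(v)|\le\|z\|^2.$$
So $\beta(A)\le\beta(\Gamma)$ and $\kappa(A)\le\kappa(\Gamma)$. Block-constant vectors give equality in both.

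Finally, put
$$A'=\begin{pmatrix}A&-A\end{pmatrix},\qquad A''=\begin{pmatrix}A&-A\\-A&A\end{pmatrix}.$$
A difference $\xi-\xi'$ of $\{0,1\}$-vectors is ternary or zero. Its norm is at most $\|(\xi,\xi')\|$, with equality for disjoint supports. Therefore
$$\|A'\|^2=2\lambda,\qquad\omega(A')^2=2r,\qquad\|A'\|_\Delta^2=\beta,$$
$$\|A''\|=2\sqrt\lambda,\qquad\omega(A'')=2\sqrt r,\qquad\|A''\|_P=\kappa.$$
With the hypergraphs of Lemma 8, the matrices $A'$ attain (a) in the limit. With the hypergraphs of Theorem 4, the matrices $A''$ attain (b) in the limit. ∎

**A remaining case.** Theorem 1(b) concerns the class of hypergraphs defined in [1], where catalysts are allowed and count towards the degree. Without catalysts, the bound $F_r$ is still optimal on $[b_r,r]$, where $b_r\sim(4/\pi^2)\ln r$. We do not determine the best bound for that subclass when $1\le\beta<b_r$.
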